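\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}

\def\S{\Sigma}
\def\doo{d\Omega^2_k}
\def\tl{\tilde\lambda}
\def\tm{\tilde\mu}
\def\tf{\tilde f}
\def\tb{\tilde b}

\begin{document}

\title{Can every sudden singularity be a change of signature
on a brane with ordinary matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sudden singularity of an expanding Robertson-Walker
universe, whatever its exponents, can be produced by a smooth {\em change of
signature} on a brane whose matter obeys the weak, strong {\em and dominant}
energy conditions throughout the Lorentzian phase. The bulks are
Vaidya-AdS$_5$ spacetimes with non-negative radiation density. Scale factor,
density and pressure can be prescribed independently up to any instant before
the change. Thus decelerated epochs and an exact $\Lambda$CDM expansion with
conserved matter are allowed, and the Hubble function need not diverge. For
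changes outside the bulk horizon we obtain a necessary and sufficient
condition on the three functions. We also present a model in which evaporating
dust causes the change, for an open set of initial data.
\end{abstract}

\maketitle

It has been known for some time \cite{letter,GI,signlong} that a brane can
pass from Lorentzian to Euclidean signature while remaining a smooth
hypersurface of a Lorentzian bulk. Mars, Senovilla and Vera \cite{MSV} used
this to reinterpret one kind of future singularity. Gluing two AdS$_5$ regions,
they showed that the change looks from within like a `big freeze', where the
scale factor is finite and the Hubble function diverges, and they built a model
obeying the weak and strong energy conditions. As far as we know this is still
the best result of its kind, and it leaves four problems. The other sudden
singularities \cite{B,CV,NOT} are not reached. The model violates the dominant
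energy condition. It never decelerates, although other equations of state were
expected to do so. Finally, its matter is tailored to the change, and finding a
process that induces the change was posed as an open question in
\cite{signlong}.

In this note we deal with all four by letting null radiation travel through the
bulk. Our main result is an inverse theorem: an expanding cosmology that is
regular in a certain parameter can be placed {\em exactly} on a
signature-changing brane, with positive masses and non-negative radiation
density on both sides.

Radiating and irradiated branes have been much studied as timelike
hypersurfaces with a given law of emission or absorption
\cite{CKN,LSR,Gergely,GLM,KKG}. Closer to our subject, Chen, Unruh, Wu and Yeom
\cite{CUWY} found that a collapsing dust shell in four dimensions can radiate
away its rest mass and turn spacelike, an outcome which they discarded as
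unphysical; see also \cite{MNT}. The coordinates (\ref{cont}) below, and the
recoil effect behind our last model, are adapted from their work.

We take two bulks of Vaidya-AdS$_5$ type,
\begin{equation}
\begin{split}
ds^2&=-f\,dv^2+2\,dv\,dr+r^2\doo,\\
f&=k+\lambda^2r^2-\mu(v)/r^2,
\end{split}
\label{bulk}
\end{equation}
where $\doo$ has constant curvature $k=1,0,-1$. Tildes will mark the second
bulk. In units where the gravitational coupling is $\kappa_5^2=3$, the metric
(\ref{bulk}) solves Einstein's equations with $\Lambda_5=-6\lambda^2$ and the
ingoing null dust \cite{CKN,LSR}
\[
{\cal T}=\frac{1}{2r^3}\frac{d\mu}{dv}\,dv\otimes dv .
\]
This radiation obeys all the energy conditions if and only if $\mu$ is
non-decreasing. The apparent horizon is at $f=0$.

Let the brane $\S$ be given by $r=\tilde r=a(\xi)$, $v=v(\xi)$ and
$\tilde v=\tilde v(\xi)$. With a dot for $d/d\xi$, we assume $\dot v=1/b>0$ and
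$\dot{\tilde v}=1/\tb>0$, and we keep the regions $r\le a$ and $\tilde r\ge a$.
Both sides induce the first fundamental form $N(\xi)d\xi^2+a^2\doo$ precisely
when
\begin{equation}
f=2\dot a\,b-Nb^2,\qquad \tf=2\dot a\,\tb-N\tb^2
\label{match}
\end{equation}
on $\S$. The gluing can be made explicit by setting $r=a+bz$ for $z\le0$ and
$\tilde r=a+\tb z$ for $z\ge0$. Then, for $z\le 0$,
\begin{equation}
\begin{split}
ds^2&=g\,d\xi^2+2\,d\xi\,dz+r^2\doo,\\
g&=-f/b^2+2(\dot a+\dot b z)/b,
\end{split}
\label{cont}
\end{equation}
and the tilded expression holds for $z\ge0$. By (\ref{match}), $g=N$ at $z=0$
from either side. The metric is therefore continuous and Lorentzian
{\em whatever the sign of $N$}. The brane has a Lorentzian phase $\S_L$ where
$N<0$, and is Euclidean where $N>0$.

The energy-momentum tensor of the brane is $\tau_{\mu\nu}\delta(z)$. Let $n=dz$,
and let $\zeta_{\mu\nu}$ be the jump of $\partial_z g_{\mu\nu}$ from $z<0$ to
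$z>0$. For a hypersurface of arbitrary causal character one has \cite{MS}
\begin{align*}
2\kappa_5^2\tau_{\mu\nu}={}&2n^\alpha\zeta_{\alpha(\mu}n_{\nu)}
-n^\alpha n_\alpha\zeta_{\mu\nu}-\zeta^\alpha{}_\alpha n_\mu n_\nu\\
&-(\zeta_{\alpha\beta}n^\alpha n^\beta
-n^\alpha n_\alpha\zeta^\beta{}_\beta)g_{\mu\nu}.
\end{align*}
Here $n^\alpha\partial_\alpha=\partial_\xi-N\partial_z$ and
$n^\alpha n_\alpha=-N$. Write $h_{ij}$ for the spatial metric $a^2\doo$ and put
$W=2\lambda^2a+k/a$, so that $\partial_rf=2W-2f/a$ on $\S$. The non-zero jumps
are $\zeta_{ij}=-2(b-\tb)h_{ij}/a$ and
\[
\zeta_{\xi\xi}=2\frac{W-\dot b}{b}-2\frac{\tilde W-\dot{\tb}}{\tb}
+2(b-\tb)\frac Na .
\]
Substitution gives the contravariant tensor
\begin{align}
\tau&=\frac{b-\tb}{a}\,\partial_\xi\otimes\partial_\xi
+P\,h^{ij}\partial_i\otimes\partial_j,\label{tau}\\
3P&=\frac{\tilde W-\dot{\tb}}{\tb}-\frac{W-\dot b}{b}+(b-\tb)\frac Na .
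\label{P}
\end{align}
On $\S_L$ cosmic time is defined by $dT=\sqrt{-N}d\xi$, and the proper distance
from the brane is $|z|/\sqrt{-N}$ to first order. The density and pressure
measured there are thus $\varrho=(b-\tb)\sqrt{-N}/a$ and $p=P/\sqrt{-N}$. We
write a prime for $d/dT$, and $H=a'/a$.

We consider branes with $b>\tb$ everywhere. This means that $\varrho>0$ on
$\S_L$ and that $\tau^{\xi\xi}$ does not vanish at the change, as in \cite{MSV}.
Since $b=d\xi/dv$ and $\tb=d\xi/d\tilde v$, the parameter can be normalised so
that
\[
\tb=u,\qquad b=u+1
\]
for some function $u>0$. On $\S_L$ this parameter is {\em intrinsic}:
\begin{equation}
d\xi=\frac{dT}{a\varrho},\qquad N=-a^2\varrho^2,\qquad P=a\varrho p .
\label{gauge}
\end{equation}
Eq.~(\ref{P}) becomes a Riccati equation,
\begin{align}
\dot u={}&2\tl^2a+\frac ka-2(\lambda^2-\tl^2)au\nonumber\\
&-u(u+1)\left(3P-\frac Na\right),
\label{ric}
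\end{align}
while (\ref{match}) determines the masses,
\begin{equation}
\mu=ka^2+\lambda^2a^4-a^2(2\dot a\,b-Nb^2),
\label{mass}
\end{equation}
and likewise $\tm$. Hence any smooth $a>0$, $N$ and $P$, together with a positive
solution of (\ref{ric}), define an exact solution. The difficulty lies in the
sign of the radiation density, which is the sign of
\begin{align}
\dot\mu={}&\left[4\lambda^2a^3+2ka-2af-2a^2\dot u\right]\dot a\nonumber\\
&-2a^2b\,\ddot a+a^2b\,(b\dot N+2N\dot u)
\label{mudot}
\end{align}
and of its tilded version. Dividing these by $b$ and $\tb$, subtracting, and
using (\ref{P}), we find
\begin{equation}
\frac{\dot\mu}{u+1}-\frac{\dot{\tm}}{u}
=\frac{1}{a^2}\frac{d(a^4N)}{d\xi}-6a^2\dot aP .
\label{flux}
\end{equation}
On $\S_L$, with $U=\partial_T$, this is the energy balance
\begin{equation}
\varrho'+3H(\varrho+p)=\tilde{\cal T}(U,U)-{\cal T}(U,U).
\label{balance}
\end{equation}

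Let us first see why another equation of state cannot solve the problems of the
case $\mu=\tm=0$. During expansion (\ref{match}) gives
$\sqrt{a'^2+f}=a'+b\sqrt{-N}$, and we recover the relation \cite{MSV}
\[
\varrho=\sqrt{X+\lambda^2}-\sqrt{X+\tl^2},\qquad X=\frac{a'^2+k}{a^2}.
\]
For $\varrho>0$ this is a strictly decreasing function of $X$. If
$\varrho+p\ge0$, then (\ref{balance}) implies $dX/da\ge0$, whence
\[
\frac{a''}{a}=X+\frac a2\frac{dX}{da}\ge X .
\]
So {\em for $k=0,1$ the decelerated expansion anticipated in \cite{MSV} is
incompatible with the weak energy condition}. Moreover, $p\le\varrho$ would make
$a^6\varrho$ non-decreasing, whereas $\varrho$ has to vanish at the change. The
dominant condition must then fail as well.

We now turn to general masses, and ask which histories $(a,\varrho,p)$, given for
$T_0\le T<T_s$, can end in a smooth change of signature. Eq.~(\ref{gauge})
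supplies a necessary condition:

\smallskip\noindent
(R) The parameter $\xi=\int dT/(a\varrho)$ has a finite limit $\xi_s$ at $T_s$.
As functions of $\xi$, the quantities $a$, $N=-a^2\varrho^2$ and $P=a\varrho p$
extend smoothly across $\xi_s$, with $a>0$, and with $N>0$ for $\xi>\xi_s$.
\smallskip

\noindent
At $\xi_s$, Eq.~(\ref{match}) reads $f=2\dot a\,b$, $\tf=2\dot a\,\tb$. For an
expanding brane there are thus two possibilities. If $\dot a(\xi_s)>0$, the
change occurs outside the apparent horizons and $a'=\dot a/\sqrt{-N}$ diverges.
This is the big freeze of \cite{MSV}. If $\dot a(\xi_s)=0$, the change occurs
{\em on} the horizons, and nothing forces $H$ to diverge. The second possibility
is absent in \cite{MSV}, where $f>0$.

Our main result is the following converse.

\smallskip
{\em Let $a>0$, $\varrho>0$ and $p$ be smooth on $[T_0,T_s)$, with $a'>0$.
Suppose that} (R) {\em holds, with extensions such that either}

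(i) {\em $\dot a(\xi_s)>0$, or}

(ii) {\em $\dot a\ge0\ge\ddot a$ around $\xi_s$, and $\dot N/|N|\to+\infty$ as
$\xi\to\xi_s$.}

\noindent
{\em Then, for each $k$, for every sufficiently large $\tl$, and for
$\lambda^2=2\tl^2$, there is a smooth brane which has this history as its
Lorentzian phase and turns Euclidean at $\xi_s$. Both $\mu$ and $\tm$ are
positive and non-decreasing.}
\smallskip

To prove it, fix an interval $I=[\xi_0,\xi_1]$, where $\xi_0$ corresponds to
$T_0$ and $\xi_1>\xi_s$. With $\lambda^2=2\tl^2$, Eq.~(\ref{ric}) takes the form
\begin{align*}
\dot u&=-2\tl^2a\,(u-1)+G(\xi,u),\\
G&=k/a-u(u+1)(3P-N/a).
\end{align*}
Let $C$ be a strict upper bound for $|G|$ on $I\times[\frac12,\frac32]$, and let
$a_-$ and $a_+$ be the minimum and maximum of $a$ on $I$. Take $\tl$ so large
that $\delta=C/(2\tl^2a_-)<\frac12$. Then $\dot u<0$ at $u=1+\delta$ and
$\dot u>0$ at $u=1-\delta$. The solution with $u(\xi_0)=1$ therefore exists on
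all of $I$, and
\[
|u-1|<\delta,\qquad |\dot u|\le K\equiv C\,(1+a_+/a_-).
\]
The essential point is that {\em $K$ does not depend on $\tl$}.

Define $\mu$ and $\tm$ by (\ref{mass}). We argue for $\mu$, the other case being
identical. Since $\frac12<\tb<b<\frac52$, the function $f$ in (\ref{match}) is
bounded uniformly in $\tl$. Hence $\mu=\lambda^2a^4+O(1)$ is positive for large
$\tl$. In (\ref{mudot}) the square bracket equals $4\lambda^2a^3+O(1)$, and the
other two terms are $O(1)$. Consequently, on any fixed compact set where
$\dot a>0$, we have $\dot\mu>0$ for large $\tl$.

In case (i) we lower $\xi_1$ until $\dot a>0$ on $I$, and this settles the sign.
In case (ii) there is an open interval $J\ni\xi_s$, independent of $\tl$, on
which $\dot a\ge0\ge\ddot a$ and $\dot N\ge4K|N|$. On $J$,
\[
b\dot N+2N\dot u\ge\tfrac12\dot N-2K|N|\ge0,
\]
so that all three terms of (\ref{mudot}) are non-negative. Lower $\xi_1$ until it
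lies in $J$. The rest of $I$ is a compact part of the Lorentzian phase, where
$\dot a=a\varrho a'>0$, and the previous argument applies there. Finally,
$v=\int d\xi/b$ is smooth with $\dot v>0$, so $\mu$ is a smooth non-decreasing
function of $v$. This completes the proof.

In particular, {\em an expanding history with $\varrho>0$ can end in a smooth
change of signature outside the horizons if and only if it satisfies} (R)
{\em and} (i). No Friedmann equation or conservation law has been imposed on
$(a,\varrho,p)$. Observe also that, away from $\xi_s$, the proof uses only
$\dot a>0$ and not the sign of $N$. We may thus continue the data to the left of
$\xi_0$ through another zero of $N$. The Lorentzian phase then also begins with a
change of signature, instead of a big bang.

Let us apply case (ii) to sudden singularities. Put $t=T_s-T$, and consider any
smooth expansion history with $a'>0$ and
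\begin{equation}
a=a_s-\alpha t^\gamma+o(t^\gamma),\qquad a_s,\alpha,\gamma>0,
\label{sudden}
\end{equation}
where, for every $j$, the $j$th derivative of the remainder is
$o(t^{\gamma-j})$. This covers the generalised power series, differentiable term
by term, by which sudden singularities are defined in \cite{CV}. For $\gamma<1$
we have big freezes. For $\gamma=1$, with non-integer powers in the remainder, we
have Barrow's singularities \cite{B} and their higher-order versions. The value
$\gamma=4/3$ is the `big brake' \cite{GKMP}.

Take any smooth $\varrho>0$ and $p$, and any $T_1<T_s$. Leave $\varrho$ and $p$
untouched up to $T_1$. Afterwards use a cut-off function to interpolate linearly
to the following behaviour near $T_s$:
\[
a\varrho=t\ln^2t,\qquad p=w\varrho,
\]
with a constant $w\in[0,1]$ of our choice. Each energy condition defines a convex
set of pairs $(\varrho,p)$, so the interpolation preserves those which held
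originally. Near the end, (\ref{gauge}) integrates to
$s\equiv\xi_s-\xi=-1/\ln t$. Therefore
\[
t=e^{-1/s},\quad \frac{d}{d\xi}=-\frac{t}{s^2}\frac{d}{dt},\quad
N=-\frac{e^{-2/s}}{s^4},
\]
and $P=-wN/a$. Every $\xi$-derivative of $a-a_s$, $N$ and $P$ is bounded by a
power of $1/s$ times $e^{-\min(\gamma,2)/s}$, and so tends to zero. It follows
that
\[
a=a_s,\quad N=e^{-1/(\xi-\xi_s)},\quad P=0\qquad(\xi>\xi_s)
\]
is a smooth extension, and (R) holds. As $s\to0^+$,
\begin{align*}
\dot a&=\alpha\gamma\,s^{-2}t^\gamma\,(1+o(1))>0,\\
\ddot a&=-\alpha\gamma^2s^{-4}t^\gamma\,(1+o(1))<0 .
\end{align*}
Moreover $\dot N/|N|$ equals $2/s^2-4/s$ before $\xi_s$ and $1/s^2$ after it.
Thus (ii) holds too, and we have proved:

\smallskip
{\em Every ending of the form} (\ref{sudden}) {\em is a smooth change of
signature on a brane whose bulks contain radiation of non-negative density. The
expansion history is reproduced exactly, and the matter is arbitrary up to $T_1$.
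If that matter obeys the weak, strong and dominant energy conditions, these hold
on the whole Lorentzian phase.}
\smallskip

The conditions persist beyond $\S_L$ as far as is possible. For $\xi\ge\xi_s$ we
have $\tau=\partial_\xi\otimes\partial_\xi/a$. This tensor is positive
semi-definite with trace $N/a\ge0$, so the five-dimensional weak and strong
conditions hold. At $\xi_s$ it is null dust, and obeys the dominant condition as
well. On a Euclidean phase the dominant condition fails for any $\tau\neq0$,
because the energy flux is tangent to the brane and hence spacelike; see
\cite{Maeda}.

For a concrete case, take $k=0$ and let $a(T)$ be the $\Lambda$CDM scale factor,
preceded if desired by inflation. Choose
\[
\varrho=\frac{A_1}{a^3}+\frac{A_2}{a^4},\qquad p=\frac{A_2}{3a^4},
\]
with any $A_1,A_2>0$, up to a time $T_1$ in our future. This brane decelerates
and then accelerates exactly as in the standard model, while carrying only dust
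and radiation. Both are conserved until $T_1$, so by (\ref{balance}) the bulk
radiation crosses the brane with no net absorption. After $T_1$ the scale factor
may be given any ending (\ref{sudden}). It may even be left as it is, because a
regular history satisfies (\ref{sudden}) with $\gamma=1$ at every instant. Hence
{\em a forthcoming change of signature need not leave any trace in the expansion
history}.

So far the incoming radiation has been adjusted to the history. Endings on the
horizon do need some incoming radiation. Indeed, for constant $\tm\ge0$ the
function $\tf(r)$ is increasing, so it cannot be positive for $a<a_s$, as
(\ref{match}) requires, and vanish at $a_s$. A big freeze, on the other hand, can
arise from a fixed law with no incoming radiation, as we now show.

Take $\lambda=\tl$, a constant $\tm>0$, and dust on the brane ($P=0$). Let its
comoving rest mass $M=a^3\varrho$ evaporate into the inner bulk according to
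\begin{equation}
M'=-c/M^2,\qquad c>0 .
\label{law}
\end{equation}
This has the form of Hawking's law for a four-dimensional black hole
\cite{Hawking}. We adopt it, and the one-sided radial emission, as a
phenomenological assumption. (In \cite{CUWY} such a law is imposed instead on the
gravitational mass, as a function of retarded time.) Introduce $y=-a^4N$, which
equals $M^2$ on $\S_L$. Eqs.~(\ref{match}), (\ref{ric}) and (\ref{law}) become
\begin{equation}
\begin{split}
\dot a&=\frac{\tf(a)}{2u}-\frac{uy}{2a^4},\qquad \dot y=-\frac{2c}{a^2},\\
\dot u&=W(a)-\frac{u(u+1)y}{a^5}.
\end{split}
\label{system}
\end{equation}
This autonomous system is {\em analytic across $y=0$}. By (\ref{flux}),
$\dot\mu=2c(u+1)/a^4>0$, so the emitted radiation has positive density. By
(\ref{mass}), the mass difference is
\begin{equation}
E\equiv\tm-\mu=\frac{a^2\tf}{u}+\frac{(u+1)y}{a^2},
\label{E}
\end{equation}
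and it decreases.

Let $r_h$ be the unique positive zero of $\tf$, and give data $a_0>r_h$, $a'_0$
and $M_0>0$ at $T=0$. With $B=\sqrt{a'^2+\tf}$, they fix
$u_0=a_0^2(B_0-a_0')/M_0>0$ and $E_0=2M_0B_0+M_0^2/a_0^2$. We claim that
{\em all data in the open set
\begin{equation}
E_0<\tm,\qquad E_0M_0^2<4c\,(a_0-r_h)
\label{open}
\end{equation}
evolve, with $\mu>0$, to an analytic change of signature at $T_s=M_0^3/(3c)$. The
change occurs outside the horizon, and $N$ has a simple zero there.}

The first inequality gives $\mu>0$. As long as $a>r_h$, $u>0$ and $y\ge0$, both
terms of (\ref{E}) are non-negative. The two terms of $\dot a$ then have opposite
signs, and each is at most $E_0/(2a^2)$ in modulus. Therefore
\[
|\dot a|\le\frac{E_0}{4c}\,|\dot y|,\qquad |a-a_0|\le\frac{E_0M_0^2}{4c}.
\]
By (\ref{open}), $a$ stays in a compact subinterval of $(r_h,\infty)$. Hence
$\dot y$ is bounded away from zero, and the range of $\xi$ with $y\ge0$ is
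bounded. On that range $u$ is bounded above because $\dot u\le W$, and bounded
away from zero because $u\ge a^2\tf/E_0$. The solution thus remains in a compact
part of the domain of (\ref{system}) until it reaches $y=0$. There
$\dot N=2c/a^6>0$ and $\dot a=\tf/(2u)>0$. Integrating (\ref{law}) gives
$M^3=3c\,(T_s-T)$, which proves the claim.

The Euclidean phase continues to conformal infinity. For $y<0$ both $a$ and $u$
increase, and
\[
\frac{d\ln u}{da}\le\frac{2W}{\tf}+\frac{2(u+1)}{au},\qquad
\left|\frac{dy}{da}\right|\le\frac{4cu}{a^2\tf},
\]
so neither $u$ nor $y$ can diverge at a finite value of $a$.

To see what the observers on this brane measure, put $q=Mu/a^2=B-a'$. From
(\ref{system}) we get $q'/q=\partial_r\tf/(2q)-\varrho-c/M^3$. Differentiating
$2a'=\tf/q-q$ then yields
\[
a''=\left(\varrho+\frac{1}{3t}\right)B-\lambda^2a-\frac{\tm}{a^3}.
\]
The term $B/(3t)$ is the recoil from the emitted radiation, and it eventually
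dominates: $\varrho\sim t^{1/3}$ and $a_s-a\sim t^{2/3}$. Thus {\em evaporating
dust drives an accelerated expansion that ends in an apparent big freeze}. The
early expansion can be decelerated. For instance, fix $T_s$ with
$\frac13<\lambda T_s<\frac23$, and take $a_0$ large and $a_0'>0$ and $M_0$ small,
so that $B_0\approx\lambda a_0$. Then (\ref{open}) holds and $a''(0)<0$. The
exponent in (\ref{law}) is singled out by the geometry. A law $M'=-cM^{-\nu}$
gives $\dot y=-2cM^{2-\nu}/a^2$, so only $\nu=2$ produces a simple zero of $N$.

Let us finally state the price of these results. Unlike in \cite{MSV}, the inner
bulk contains a black hole, and it is singular at $r=0$. No signal from there
reaches the brane, since $f<0$ near $r=0$ and $r$ then decreases along every
future-directed causal curve. In the general theorem the bulks are constructed
over a finite range of advanced time, and the incoming radiation is neither weak
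nor generic. The endings on the horizon that we have built are smooth but not
analytic. Lastly, we have treated only the homogeneous background. Whether these
branes are stable, and whether their perturbations can reproduce
four-dimensional gravity, remain open questions.

\end{document}
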